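\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\calJ}{\mathcal{J}}
\newcommand{\np}{\mathrm{NP}}
\newcommand{\job}[2]{\framebox[#1]{\rule[-0.7ex]{0pt}{2.7ex}$#2$}}

\title{Collective Schedules:\\ Strong NP-Hardness Without Exchange Arguments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A collective schedule orders jobs of different lengths on behalf of agents, each of whom has a preferred order. Pascual, Rzadca and Skowron proved that minimizing the total tardiness with respect to these orders is strongly $\np$-hard. We give a short, self-contained proof of their theorem, in which the analysis of optimal schedules is replaced by one inequality and Smith's ratio rule. We also give a short proof of their companion theorem on the number of late jobs.
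\end{abstract}

\section{Introduction}

Suppose that a town has one construction crew and several projects of different durations. Each resident names the order in which she would carry out the projects, and this order tells us when she hopes to see each of them finished. The town might then look for the schedule with the smallest total delay, summed over residents and projects. This is the $\Sigma$-$T$ rule of \citet{pascual2018}. Their main complexity result is that the rule is strongly $\np$-hard to compute.

A small example shows where the hardness comes from. Take two projects, of lengths $s$ and $s'$. Assume that $s$ residents want to begin with the first one, and $s'$ residents with the second. Either order causes a total delay of $ss'$. Thus, when the support of a job matches its length, the order of the jobs does not matter, and they can be rearranged freely to fill given gaps in a schedule. Filling gaps exactly is a hard problem.

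The obstacle is that a reduction cannot choose the due dates at will, because the due dates of each agent must come from an actual schedule of all the jobs. Creating the gaps requires auxiliary jobs, and one has to show that these jobs do not disturb the optimum.

\subsection{Overview of Our Contributions}

We prove the theorem of Pascual et al.\ by a new reduction from \textsc{3-Partition} (Theorem~\ref{thm:T}). The original proof gives each agent her own auxiliary jobs, and then determines the shape of an optimal schedule in stages. It shows by separate swapping arguments that two classes of jobs precede the auxiliary ones, and that the order within the first class is irrelevant. It then accounts for the effect of moving the jobs of the second class forward, one at a time.

Our proof needs none of these steps. We bound each tardiness term from below and add up the bounds. The result is a weighted sum of completion times, plus a penalty that vanishes exactly when the gaps are in the right places. The weighted sum is minimized by sorting, and on sorted schedules the bound is exact. The instance is also smaller: for $\mu$ triples with target sum $B$ it has $5\mu+1$ jobs instead of $\mu^2B+4\mu$.

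Pascual et al.\ use a longer construction to prove strong $\np$-hardness of the $\Sigma$-$U$ rule, which counts late jobs. We obtain this result by a direct count (Theorem~\ref{thm:U}). The only result that we use without proof is the strong $\np$-completeness of \textsc{3-Partition}.

\subsection{Related Work}

\textbf{Scheduling:} Minimizing the total weighted tardiness with arbitrary due dates is strongly $\np$-hard~\citep{lawler1977,lenstra1977}. The textbook reduction~\citep{pinedo} uses jobs whose weights equal their lengths, separated by unit jobs of weight two. This classic gadget is also the core of our instance; our task is to realize it by preferred schedules. The sorting rule that we use is due to \citet{smith1956}. \citet{kasperski} prove strong $\np$-hardness of the expected total tardiness over a list of scenarios. In none of these problems do the due dates have to come from schedules.

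\medskip\noindent
\textbf{Computational social choice:} The closest work is that of \citet[Theorems~8 and~9]{pascual2018}; to the best of our knowledge, it contains the only earlier proofs of the two theorems. From their constructions we keep the agents who support a job in proportion to its length, the unit separators held in place by auxiliary jobs, and the very long job that postpones the remaining due dates. Their proof for $\Sigma$-$U$ already relates the number of late jobs to the total length completed in each time slot. What is new here are the simplified preference profiles and their analysis.

\citet{durand2022} prove $\np$-hardness of the $\Sigma$-$D$ rule, which charges for earliness as well as for tardiness, and \citet{durand2026} shows that three agents suffice. His reduction for four agents rests, like ours, on a lower bound that is attained only for yes-instances: each job should complete at a median of its due dates. That bound does not carry over to $\Sigma$-$T$, where completing early costs nothing and each job, taken alone, is best placed first.

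\section{The Collective Scheduling Model}

We write $[t]=\{1,\dots,t\}$ and $x^+=\max(0,x)$. An instance has a set $\calJ$ of jobs and a set $N=[n]$ of agents. Each job $J$ has a positive integer length $p(J)$. A \emph{schedule} $\tau$ is an order of $\calJ$. One machine executes the jobs in this order, starting at time $0$, without idle time or preemption, and $C_J(\tau)$ is the time at which $J$ completes.

Each agent $a$ reports a preferred schedule $\sigma_a$, and $C_J(\sigma_a)$ is her \emph{due date} for $J$. The rules $\Sigma$-$T$ and $\Sigma$-$U$ return a schedule $\tau$ that minimizes, respectively,
\[
T(\tau)=\sum_{a\in N}\sum_{J\in\calJ}\big(C_J(\tau)-C_J(\sigma_a)\big)^+
\quad\text{and}\quad
U(\tau)=\big|\{(a,J)\colon C_J(\tau)>C_J(\sigma_a)\}\big|.
\]
We call the pairs counted by $U(\tau)$ \emph{late}, and all other pairs \emph{on time}.

\section{Computational Results}

Both reductions start from \textsc{3-Partition}. An instance $I$ consists of positive integers $B$ and $s_1,\dots,s_{3\mu}$ such that $\sum_i s_i=\mu B$ and $B/4<s_i<B/2$ for all $i$. The question is whether the numbers $s_i$ can be split into $\mu$ groups, each with sum $B$ (such groups are necessarily triples). This problem is $\np$-complete even when the numbers are written in unary~\citep{garey1979}. Note that $B\ge3$.

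\subsection{Total Tardiness}

We first recall Smith's rule, together with its proof.

\begin{proposition}[\citet{smith1956}]\label{prop:smith}
Let each job $J$ have a weight $w(J)>0$. A schedule minimizes $W(\tau)=\sum_J w(J)\,C_J(\tau)$ if and only if it lists the jobs by nondecreasing ratio $p(J)/w(J)$.
\end{proposition}

\begin{proof}
We have $W(\tau)=\sum_J p(J)w(J)+\sum_{J\text{ before }J'}p(J)w(J')$. A pair of jobs thus contributes either $p(J)w(J')$ or $p(J')w(J)$, and it contributes the smaller of these values exactly when its ratios are in nondecreasing order. Sorting achieves this for all pairs at once.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:T}
Computing a schedule returned by $\Sigma$-$T$ is strongly $\np$-hard.
\end{theorem}

\begin{proof}
Given $I$, let $n=\mu B+2$ and $t_k=k(B+1)$. We use the following $5\mu+1$ jobs. The weights are not part of the instance and serve only in the analysis.
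\begin{center}
\begin{tabular}{l|c|c|c}
jobs & length $p$ & weight $w$ & ratio $p/w$\\
\hline
items $J_i$, \ $i\in[3\mu]$ & $s_i$ & $s_i$ & $1$\\
separators $X_k$, \ $k\in[\mu]$ & $1$ & $1$ & $1$\\
fillers $F_k$, \ $k\in[\mu]$ & $B$ & $2$ & $B/2$\\
a long job $L$ & $nB$ & $n$ & $B$
\end{tabular}
\end{center}
There are $n$ agents, whose preferred schedules are as follows (see Figure~\ref{fig:T}):
\begin{align*}
s_i\text{ agents, for each }i\in[3\mu]&\colon\quad (J_i,\,L,\,\text{the other jobs in any order}),\\
\text{two agents}&\colon\quad (F_1,X_1,F_2,X_2,\dots,F_\mu,X_\mu,\,L,\,\text{the items in any order}).
\end{align*}
For the last two agents, $X_k$ is due at $t_k$. The size of the instance is polynomial in $\mu$ and $B$, even with the lengths written in unary.

\begin{figure}[t]
\centering
\begin{tabular}{rl}
$s_i$ agents &
\job{0.6cm}{J_i}\job{3.5cm}{L}\job{6.6cm}{\text{the other jobs}}\\[1.5ex]
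two agents &
\job{1.1cm}{F_1}\job{0.7cm}{X_1}\makebox[0.7cm]{$\cdots$}\job{1.1cm}{F_\mu}\job{0.7cm}{X_\mu}\job{3.5cm}{L}\job{2.9cm}{\text{items}}\\[1.5ex]
optimum &
\job{1.1cm}{\text{items}}\job{0.7cm}{X_1}\makebox[0.7cm]{$\cdots$}\job{1.1cm}{\text{items}}\job{0.7cm}{X_\mu}\job{1.1cm}{F_1}\makebox[0.7cm]{$\cdots$}\job{1.1cm}{F_\mu}\job{3.5cm}{L}
\end{tabular}
\caption{The two kinds of agents, and an optimal schedule for a yes-instance (not to scale).}
\label{fig:T}
\end{figure}

Call a schedule \emph{sorted} if it runs the items and separators first (mixed in any way), then the fillers, and then $L$. Since $1<B/2<B$, Proposition~\ref{prop:smith} says that the sorted schedules are exactly the minimizers of $W$. Let $W^*$ be the minimum. We claim that there is a number $K$, independent of $\tau$, such that every schedule $\tau$ satisfies
\begin{equation}\label{eq:key}
T(\tau)\;\ge\;W(\tau)-K+\sum_{k\in[\mu]}\big|C_{X_k}(\tau)-t_k\big|,
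\qquad\text{with equality if $\tau$ is sorted.}
\end{equation}
Each term of $T(\tau)$ has the form $x^+$, where $x=C_J(\tau)-C_J(\sigma_a)$. There are three kinds of terms.
\begin{enumerate}
\item \emph{$J$ follows $L$ in $\sigma_a$.} We use $x^+\ge0$. This is tight for sorted $\tau$: the jobs other than $L$ are then finished by time $\mu(2B+1)\le3\mu B<nB$, whereas $J$ is due after $nB$.
\item \emph{$J$ is a separator $X_k$ that precedes $L$ in $\sigma_a$.} For each $k$ there are two such terms, both with $x=C_{X_k}(\tau)-t_k$. Their sum is $2x^+=x+|x|$.
\item \emph{$J$ is an item or a filler that precedes $L$ in $\sigma_a$, or $J=L$.} We use $x^+\ge x$. This is tight for sorted $\tau$: such an item is first in $\sigma_a$; such a filler completes before $t_\mu$ in $\sigma_a$ and after $t_\mu$ in $\tau$; and $L$ is last in $\tau$.
\end{enumerate}
Add up these expressions. Outside the absolute values, $C_J(\tau)$ occurs $s_i$ times for $J_i$, once for $X_k$, twice for $F_k$, and $n$ times for $L$; that is, it occurs $w(J)$ times. The due dates subtracted from these occurrences sum to a constant $K$. This proves~\eqref{eq:key}.

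By~\eqref{eq:key}, $T(\tau)\le W^*-K$ holds if and only if $\tau$ is sorted and each $X_k$ completes at $t_k$. In such a schedule the items exactly fill the $\mu$ gaps of length $B$ in front of the separators, so $I$ is a yes-instance. Conversely, if $I$ is a yes-instance, then running the $k$-th group of items just before $X_k$, and ending with the fillers and $L$, gives such a schedule. Since $W^*$ and $K$ are computable in polynomial time, the tardiness of an optimal schedule decides $I$.
\end{proof}

\subsection{Number of Late Jobs}

When only the number of late jobs matters, the separators can be dropped altogether.

\begin{theorem}\label{thm:U}
Computing a schedule returned by $\Sigma$-$U$ is strongly $\np$-hard.
\end{theorem}

\begin{proof}
Given $I$, we again use items $J_i$ of lengths $s_i$. For each $i\in[3\mu]$ and $k\in[\mu]$ there are $3s_i$ agents of \emph{type} $(i,k)$, so $n=3\mu^2B$. For each agent $a$ of type $(i,k)$ we add two \emph{private} jobs: $G_a$ of length $kB-s_i$, and $L_a$ of length $\mu B+1$. We fix one order $\pi$ of all the private jobs and set
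\[
\sigma_a=(G_a,\,J_i,\,L_a,\,\text{the other items in any order},\,\text{the other private jobs in the order }\pi).
\]
In $\sigma_a$, the item $J_i$ completes at time $kB$. The instance has polynomial size in unary. We show that $I$ is a yes-instance if and only if some schedule has at most $Q=3n-3\sum_{k\in[\mu]}kB$ late pairs.

For a schedule $\tau$, let $\ell_k\le kB$ be the total length of the items completed by time $kB$. Consider the $3n$ pairs formed by an agent and one of her first three jobs. Exactly $3\sum_k\ell_k$ of the pairs that involve an item are on time. The pair $(a,G_a)$ is on time only if $G_a$ starts at time $0$, and $(a,L_a)$ is on time only if $L_a$ starts by time $\mu B$. Each of these two events happens for at most one agent. Hence
\[
U(\tau)\;\ge\;3n-2-3\sum_{k\in[\mu]}\ell_k\;=\;Q-2+3\sum_{k\in[\mu]}(kB-\ell_k).
\]
If $U(\tau)\le Q$, then by integrality $\ell_k=kB$ for all $k$. The items completed in $\big((k-1)B,\,kB\big]$ then have total length $B$ for each $k\in[\mu]$, so $I$ is a yes-instance.

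Conversely, given a solution of $I$, let $\tau$ run its groups one after another, followed by $\pi$. Then $\ell_k=kB$ for all $k$, so at most $Q$ of the $3n$ pairs are late. No other pair $(a,J)$ is late. Indeed, if $J$ is an item, then it completes by time $\mu B$ in $\tau$ and follows $L_a$ in $\sigma_a$. If $J$ is a private job, then all its predecessors in $\tau$ also precede it in $\sigma_a$.
\end{proof}

\section{Discussion and Conclusions}

The two theorems are due to \citet{pascual2018}; our contribution is to simplify their proofs. In both cases a lower bound valid for all schedules makes it unnecessary to locate the auxiliary jobs in an optimal schedule step by step. For tardiness, a single table of ratios shows where they belong.

Like the original reductions, ours encode the numbers $s_i$ by groups of agents, so the number of agents grows with the instance. Our arguments do not settle whether $\Sigma$-$T$ remains strongly $\np$-hard for a constant number of agents. The results of \citet{durand2026} for $\Sigma$-$D$ make this a natural next question.

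\begin{thebibliography}{9}

\bibitem[Durand(2026)]{durand2026}
M.~Durand.
\newblock Two NP-hard extensions of the Spearman footrule even for a small constant number of voters.
\newblock arXiv:2602.21332, 2026.

\bibitem[Durand and Pascual(2022)]{durand2022}
M.~Durand and F.~Pascual.
\newblock Collective schedules: Axioms and algorithms.
\newblock In \emph{Proceedings of SAGT}, 2022. arXiv:2403.18642.

\bibitem[Garey and Johnson(1979)]{garey1979}
M.~R. Garey and D.~S. Johnson.
\newblock \emph{Computers and Intractability: A Guide to the Theory of NP-Completeness}.
\newblock Freeman, 1979.

\bibitem[Kasperski and Zieli\'nski(2017)]{kasperski}
A.~Kasperski and P.~Zieli\'nski.
\newblock Risk averse single machine scheduling: complexity and approximation.
\newblock arXiv:1712.03371, 2017.

\bibitem[Lawler(1977)]{lawler1977}
E.~L. Lawler.
\newblock A ``pseudopolynomial'' algorithm for sequencing jobs to minimize total tardiness.
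\newblock \emph{Annals of Discrete Mathematics}, 1:331--342, 1977.

\bibitem[Lenstra et~al.(1977)]{lenstra1977}
J.~K. Lenstra, A.~H.~G. Rinnooy~Kan, and P.~Brucker.
\newblock Complexity of machine scheduling problems.
\newblock \emph{Annals of Discrete Mathematics}, 1:343--362, 1977.

\bibitem[Pascual et~al.(2018)]{pascual2018}
F.~Pascual, K.~Rzadca, and P.~Skowron.
\newblock Collective schedules: Scheduling meets computational social choice.
\newblock In \emph{Proceedings of AAMAS}, 2018. Theorem numbers refer to arXiv:1803.07484.

\bibitem[Pinedo(2016)]{pinedo}
M.~L. Pinedo.
\newblock \emph{Scheduling: Theory, Algorithms, and Systems}.
\newblock Springer, 5th edition, 2016.

\bibitem[Smith(1956)]{smith1956}
W.~E. Smith.
\newblock Various optimizers for single-stage production.
\newblock \emph{Naval Research Logistics Quarterly}, 3:59--66, 1956.

\end{thebibliography}

\end{document}
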